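\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{rthm}{Theorem}
\renewcommand{\therthm}{\Alph{rthm}}

\newcommand{\ov}{\overline}
\newcommand{\Kbar}{\bar K}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sO}{\mathcal O}
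\newcommand{\ac}{\widehat c}
\newcommand{\arho}{\widehat\rho}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newcommand{\aPic}{\widehat{\Pic}}
\newcommand{\essb}{\operatorname{ess}_{\mathrm{bd}}}
\newcommand{\ze}{\zeta_{\mathrm{ess}}}
\newcommand{\zb}{\zeta_{\mathrm{bd}}}
\newcommand{\za}{\zeta_{\mathrm{abs}}}

\title[Minima of toric bundles without bigness]{Arakelov geometry of toric bundles:\\ minima without bigness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hultberg expressed the essential and absolute minima on a toric bundle through the minima of a family of adelic line bundles on the base, assuming that one of them is big. We study how far this assumption can be weakened. The formula for the absolute minimum needs no hypothesis. Neither does the formula for the essential minimum, if this minimum is computed with points of bounded height. For the usual essential minimum over a base of dimension $g$, we replace bigness by Iitaka dimension at least $g-1$, and we remove the assumption when $g\le2$ or the base is almost homogeneous. Counterexamples over rational threefolds show that both bounds are optimal for general global fields. The formula also fails over $\bbQ$ if no assumption is made.
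\end{abstract}

\maketitle

\section{Introduction}

A toric compactification of a semiabelian variety $G$ is fibred in toric varieties over the abelian quotient of $G$. Its natural height functions combine a contribution from the fibres with one from the base. Chambert-Loir \cite{CL00} computed the absolute minimum for one such compactification. For toric varieties themselves, Burgos Gil, Philippon and Sombra \cite{BPS15} read off the successive minima from the roof function. Hultberg \cite{Hul24} united the two situations by working with toric bundles over an arbitrary base. His formulae require a big line bundle on the base. This excludes, for instance, the toric contribution to the canonical height on $G$, taken by itself. In this article we ask how much of the requirement is needed.

We use the notation of \cite{Hul24}. Let $K$ be a global field, that is, a number field or the function field of a curve over an arbitrary field. Let $B$ be a projective variety of dimension $g$ over $K$. Fix a split torus with character lattice $M$, and an adelic torus bundle on $B$ with class $\ac:M\to\aPic(B)$. Let $\Delta\subset M_\bbR$ be a rational polytope, let $\Sigma$ be a projective fan refining its normal fan, and let $\pi:\sX\to B$ be the resulting toric bundle. Let $\ov\Delta$ consist of $\Delta$ and continuous concave local roof functions $\theta_v$, almost all zero, with global roof function $\theta$. It induces an adelic divisor $\arho(\ov\Delta)$ on $\sX$. For an adelic $\bbR$-line bundle $\ov L$ on $B$ we put
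\[
\ov N=\arho(\ov\Delta)+\pi^*\ov L,\qquad \ov L_m=\ov L+\ac(m)\quad(m\in\Delta).
\]

\subsection{Statement of results}

The absolute minimum $\za$ is the infimum of the height. The essential minimum $\ze$ is the infimum of the $\lambda$ for which the points of height at most $\lambda$ are Zariski dense. Both may be $-\infty$. The first theorem of \cite[\S1.1]{Hul24} states that
\begin{equation}\label{eq:main}
\ze(\ov N)=\sup_{m\in\Delta}\{\ze(\ov L_m)+\theta(m)\}
\end{equation}
if $\ov L$ is an adelic line bundle and some $L_m$ is big. If moreover every $\ov L_m$ is semipositive, it states that
\begin{equation}\label{eq:abs}
\za(\ov N)=\inf_{m\in\Delta^\circ}\{\za(\ov L_m)+\theta(m)\},
\end{equation}
where $\Delta^\circ$ is the (relative) interior. Later work treats singular toric metrics \cite{Per26} and equidistribution for toric metrics on semiabelian varieties \cite{Xue26}. We know of no version of \eqref{eq:main} over a general base without bigness.

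Our first result has no hypotheses. We call a set of algebraic points \emph{bounded} if an ample height is bounded on it.

\begin{definition*}
The \emph{bounded essential minimum} $\zb(\ov L)$ is the infimum of the $\lambda$ such that $h_{\ov L}\le\lambda$ on some bounded Zariski dense set.
\end{definition*}

We have $\ze\le\zb$, with equality for big line bundles.

\begin{rthm}\label{thm:A}
For all data as above,
\[
\zb(\ov N)=\max_{m\in\Delta}\{\zb(\ov L_m)+\theta(m)\}.
\]
Formula \eqref{eq:abs} also holds for all data, and its right hand side equals the minimum of $\za(\ov L_m)+\theta(m)$ over the vertices $m$ of $\Delta$.
\end{rthm}

To return to $\ze$ one has to control small points whose ample height tends to infinity. For an $\bbR$-line bundle $L$ we write $\kappa(L)\ge k$ if there are a birational morphism $\mu:B'\to B$, a surjective morphism $f:B'\to Y$ with $\dim Y\ge k$, and an ample $\bbQ$-line bundle $H$ on $Y$ such that $\mu^*L-f^*H$ is the class of an effective $\bbR$-divisor. For $\bbQ$-line bundles on normal varieties, $\kappa$ is the Iitaka dimension. Bigness means $\kappa=g$.

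\begin{rthm}\label{thm:B}
Formula \eqref{eq:main} holds in each of the following cases.
\begin{enumerate}
\item[(i)] There is $m\in\Delta$ with $\kappa(L_m)\ge g-1$.
\item[(ii)] The base has dimension $g\le2$.
\item[(iii)] The base is the image of a smooth projective variety whose tangent bundle is generically generated by global sections.
\end{enumerate}
\end{rthm}

In (ii) and (iii) nothing is assumed about the line bundles. Case (iii) covers abelian varieties, toric varieties and flag varieties. By equivariant resolution, it covers in characteristic zero every base on which a connected algebraic group has a dense orbit. In particular, \eqref{eq:main} always holds on toric compactifications of semiabelian varieties. For $g\le2$ we also compute all Zhang minima, see Corollary \ref{cor:zhang}.

One might now expect \eqref{eq:main} to be true in general. It is not, and neither bound in Theorem \ref{thm:B} can be improved.

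\begin{rthm}\label{thm:C}
Let $g\ge3$. There are data as follows, with $\dim B=g$, with $\Delta$ a lattice polytope, and with $\theta_v=0$ for all $v$.
\begin{enumerate}
\item[(i)] Let $K$ be a function field whose constant field is a transcendental extension of $\bbF_2$. There is an example in which $\ov L$ is an adelic line bundle, $\kappa(L_m)=g-2$ for some $m\in\Delta$, the left hand side of \eqref{eq:main} is at least $1$, and the right hand side is $0$.
\item[(ii)] Let $K$ be any global field of characteristic zero. There is an example with $B$ smooth in which the left hand side of \eqref{eq:main} is at least $0$ and the right hand side is $-\infty$. Here $\ov L$ is an adelic $\bbR$-line bundle. If $g\ge5$, it can be taken to be an adelic line bundle.
\end{enumerate}
\end{rthm}

\begin{remark*}
Two questions remain open over number fields. We do not know whether \eqref{eq:main} can fail for $g\in\{3,4\}$ when $\ov L$ has integral coefficients, nor whether $\kappa(L_m)\ge g-2$ suffices there.
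\end{remark*}

Theorem \ref{thm:A} rests on the same inputs as \cite{Hul24}, namely \cite{BPS15}, the theorem of Balla\"y and Qu--Yin \cite{Bal21,QY}, and the decomposition of sections into eigenvectors. Its core is a minimax statement, which over number fields is closely related to the convexity of limits of heights in \cite{Sza23}. For Theorem \ref{thm:B} we approximate $\ov L_m$ by bundles with small sections. Their zero loci vary, but their multiplicities become small outside a fixed proper closed subset. We then differentiate the sections, as is usual in Diophantine approximation. Propositions \ref{prop:homog} and \ref{prop:surface}, which we prove in this way, are related to Yuan's conjecture on pseudo-effective adelic line bundles \cite[Conjecture 1.3]{QY}.

The examples come from families of surfaces in which nefness is not an open condition. Such families were found by Langer \cite{Lan13} in positive characteristic, using an example of Monsky, and by Lesieutre \cite{Les14} for $\bbR$-divisors. Our example in characteristic zero follows Lesieutre in using an eigenvector of a Cremona transformation, with points on a cuspidal curve as in \cite{McM07}. Removing irrational coefficients by means of an abelian surface is an idea going back to Cutkosky \cite{Cut86}. What we need beyond these ideas is a lower bound for heights that is uniform in the family.

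\subsection{Organization of the article}

Section \ref{sec:prelim} collects facts on minima and small sections. Section \ref{sec:bounded} contains the minimax statement and the proof of Theorem \ref{thm:A}. In Section \ref{sec:unbounded} we compare $\ze$ with $\zb$ and prove Theorem \ref{thm:B}. The examples of Theorem \ref{thm:C} are constructed in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heights and minima}

Varieties are geometrically integral, and projective unless stated otherwise. Dense means Zariski dense. We denote the weight of a place $v$ by $n_v$. Heights are normalized to be invariant under finite extensions of $K$, and we make such extensions without comment. Adelic metrics are continuous and come from a model at almost all places. They need not be integrable. Adelic $\bbQ$- and $\bbR$-line bundles on $X$ are the elements of $\aPic(X)\otimes\bbQ$ and $\aPic(X)\otimes\bbR$. We write $[\infty]$ for the trivial bundle with a constant metric of height $1$, and $h$ for the Weil height.

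A \emph{polarization} is an adelic line bundle $\ov A$ with $A$ very ample and $h_{\ov A}\ge1$. Every height is $O(h_{\ov A})$. Hence convergence in a finite-dimensional space of adelic $\bbR$-line bundles implies uniform convergence of heights on bounded sets. Bounded dense sets exist: take the preimage of the torsion points of the torus under a finite map to projective space.

For $\phi:X(\Kbar)\to\bbR$, let $\ess(\phi)$ be the infimum of the $\lambda$ such that $\phi\le\lambda$ on a dense set. Equivalently, $\ess(\phi)=\sup_U\inf_{U(\Kbar)}\phi$, where $U$ runs over the dense open subsets. Define $\essb(\phi)$ in the same way as $\ess(\phi)$, using bounded dense sets. Thus $\ze(\ov L)=\ess(h_{\ov L})$ and $\zb(\ov L)=\essb(h_{\ov L})$.

\begin{lemma}\label{lem:basic}
Let $\ov L$ be an adelic $\bbR$-line bundle on $X$.
\begin{enumerate}
\item[(a)] We have $\ze(\ov L)\le\zb(\ov L)<\infty$, and $\ze(\ov L)=\zb(\ov L)$ if $L$ is big.
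\item[(b)] The function $\zb$ is upper semicontinuous on finite-dimensional subspaces.
\item[(c)] If $f:X'\to X$ is surjective, then $\ess(\phi\circ f)=\ess(\phi)$ and $\essb(\phi\circ f)\ge\essb(\phi)$, with equality if $f$ is finite. In particular, if $\ze=\zb$ on $X'$, then $\ze=\zb$ on $X$.
\item[(d)] If the union of the curves on which $L$ has negative degree is dense, then $\ze(\ov L)=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is big, then $h_{\ov A}\le C(h_{\ov L}+C)$ on a dense open set, which gives (a). Part (b) follows from uniform convergence on bounded sets. For (c), images and preimages of dense sets are dense, images of bounded sets are bounded, and so are their preimages under finite maps. For (d), every dense open set contains almost all points of one of the curves, and $h_{\ov L}$ is unbounded below on that curve.
\end{proof}

\subsection{Small sections}

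\begin{definition}
A non-zero section $s$ of an adelic line bundle is \emph{small} if $\sum_vn_v\log\|s\|_{v,\sup}\le0$. An adelic $\bbQ$-line bundle is \emph{effective} if a positive multiple has a small section. An adelic $\bbR$-line bundle is \emph{approximable} if it is a limit of effective adelic $\bbQ$-line bundles inside a finite-dimensional subspace.
\end{definition}

The height is non-negative away from the zeros of a small section. So if $\ov L$ is approximable, then $\zb(\ov L)\ge0$ by Lemma \ref{lem:basic}(b). Moreover, $L$ is then pseudo-effective.

\begin{theorem}[Balla\"y, Qu--Yin]\label{thm:BQY}
Let $\ov L$ be an adelic line bundle on a normal variety. If $L$ is big and $\ze(\ov L)>0$, then $\ov L$ is effective.
\end{theorem}

For semipositive metrics this follows from \cite[Theorem 1.2]{Bal21}. Semipositivity is removed in \cite[Theorem 1.7]{QY} for number fields. For function fields one approximates by a model metric and argues as in \cite[\S1.2]{QY}. The duality between pseudo-effective divisors and movable curves used there holds in every characteristic \cite[Theorem 2.22]{FL17}. See also \cite[Theorem 2.2.1]{Hul24}.

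\section{Points of bounded height on toric bundles}\label{sec:bounded}

For a face $F$ of $\Delta$ and $b\in B(\Kbar)$, put
\[
h_F(b)=\max_{m\in F}\{h_{\ov L_m}(b)+\theta(m)\}.
\]
As in \cite[\S3.6]{Hul24}, the minima of $\ov N$ are governed by these functions.

\subsection{A minimax statement}

\begin{lemma}\label{lem:convex}
Let $\ov Q_0,\dots,\ov Q_r$ be adelic $\bbQ$-line bundles on a normal variety $X$. Suppose that $Q_0$ is ample and that $\ess(\max_ih_{\ov Q_i})>0$. Then some rational convex combination of the $\ov Q_i$ is effective.
\end{lemma}

\begin{proof}
After scaling, the $\ov Q_i$ are adelic line bundles. Let $P$ be the bundle of rank one quotients of $\bigoplus Q_i$. The tautological sections $z_i$ of $\sO(1)-Q_i$ have no common zero. We metrize $\sO(1)$ by requiring $\max_i\|z_i\|_v=1$. Then $h_{\sO(1)}\ge\max_ih_{\ov Q_i}$ wherever no $z_i$ vanishes, so $\sO(1)$ has positive essential minimum. It is big, because $\sO(1)-Q_0$ has a section and $\sO(1)+kQ_0$ is ample for large $k$.

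By Theorem \ref{thm:BQY}, some $\sO(n)$ has a small section $s=\sum_{|a|=n}s_az^a$, where $s_a\in H^0(X,\sum a_iQ_i)$. On each analytic fibre of $P\to X$, apply Cauchy's inequality on the torus $\|z_0\|_v=\dots=\|z_r\|_v=1$. At a finite place this means evaluating at the Gauss point of the torus. We obtain $\|s_a\|_{v,\sup}\le\|s\|_{v,\sup}$, so every non-zero $s_a$ is small.
\end{proof}

\begin{proposition}\label{prop:minimax}
We have
\[
\essb(h_\Delta)=\max_{m\in\Delta}\{\zb(\ov L_m)+\theta(m)\}.
\]
If $B$ is normal and $\lambda<\essb(h_\Delta)$, then $\ov L_m+(\theta(m)-\lambda)[\infty]$ is approximable for some $m\in\Delta$.
\end{proposition}

\begin{proof}
The inequality $\ge$ is clear, and the maximum exists by Lemma \ref{lem:basic}(b). The other inequality follows from the second assertion applied to the normalization of $B$. So let $B$ be normal, and choose $0<\delta<1$ with $\lambda+2\delta<\essb(h_\Delta)$. Put
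\[
\ov Q(m)=\ov L_m+(\theta(m)-\lambda)[\infty].
\]
Fix a polarization $\ov A$ and a normed space $V$, spanned by finitely many adelic line bundles, which contains $\ov A$, $[\infty]$ and all $\ov L_m$.

Let $R$ be a positive integer and $S_R=\{h_{\ov A}\le R+1\}$. There is a dense open set $U$ with $h_\Delta>\lambda+2\delta$ on $U\cap S_R$. By compactness of $\Delta$ there are $m_1,\dots,m_r\in\Delta$ and rational $\ov Q_1,\dots,\ov Q_r\in V$ with
\[
\|\ov Q_i-\ov Q(m_i)\|\le1/R,\qquad \max_{i\ge1}h_{\ov Q_i}\ge h_\Delta-\lambda-\delta\ \text{ on }S_R.
\]
With $\ov Q_0=\ov A-R[\infty]$ we get $\max_{i\ge0}h_{\ov Q_i}\ge\delta$ on all of $U$. By Lemma \ref{lem:convex}, a convex combination $\sum a_i\ov Q_i$ is effective.

Fix a bounded dense set $S$, independently of $R$. On $S$ the heights of $\ov A,\ov Q_1,\dots,\ov Q_r$ are at most a constant $C$ independent of $R$. The height of $\sum a_i\ov Q_i$ is non-negative at some point of $S$, so $a_0R\le C$. For $R>C$ put $m(R)=\sum_{i\ge1}a_im_i/(1-a_0)$. By concavity of $\theta$ there is $c\ge0$ with
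\[
\Big\|\sum_{i\ge0}a_i\ov Q_i+c[\infty]-a_0\ov A-(1-a_0)\ov Q(m(R))\Big\|\le1/R.
\]
The closure of the effective elements of $V$ is stable under adding $c[\infty]$. Since $a_0\to0$ as $R\to\infty$, this closure contains $\ov Q(m)$ for any limit point $m$ of the $m(R)$.
\end{proof}

Taking $\Delta$ to be a point gives the following.

\begin{corollary}\label{cor:approx}
If $X$ is normal and $\lambda<\zb(\ov L)$, then $\ov L-\lambda[\infty]$ is approximable.
\end{corollary}

\subsection{Application to toric bundles}

For $\sigma\in\Sigma$, let $F_\sigma$ be the corresponding face of $\Delta$, and let $O(\sigma)_b$ be the corresponding torus orbit in the fibre $\sX_b$.

\begin{lemma}\label{lem:fibre}
On $O(\sigma)_b$ we have $h_{\ov N}\ge h_{F_\sigma}(b)$. For every $\epsilon>0$, the points with $h_{\ov N}\le h_{F_\sigma}(b)+\epsilon$ are dense in $O(\sigma)_b$.
\end{lemma}

\begin{proof}
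The restriction of $\ov N$ to $\sX_b$ is toric and semipositive, with global roof function $m\mapsto h_{\ov L_m}(b)+\theta(m)$, see \cite[\S3.6]{Hul24}. Restricting to the closure of $O(\sigma)_b$ restricts the roof function to $F_\sigma$ \cite[\S4.8]{BPS14}. The essential minimum of a toric metrized divisor is the maximum of its roof function \cite[Theorem A]{BPS15}. It is also the infimum of the height on the open orbit, because the torsion translates of a point of that orbit are dense and all have the same height.
\end{proof}

\begin{lemma}\label{lem:reduce}
We have $\ze(\ov N)=\ess(h_\Delta)$ and $\zb(\ov N)=\essb(h_\Delta)$.
\end{lemma}

\begin{proof}
The first equality and the inequality $\zb(\ov N)\ge\essb(h_\Delta)$ follow from Lemma \ref{lem:fibre} for $\sigma=0$.

Let $S\subset B(\Kbar)$ be a bounded dense set on which $h_\Delta\le\lambda$. Choose an ample toric divisor for $\Sigma$, with polytope $\Delta'$ and the canonical metric, and put $\ov N'=\arho(\ov{\Delta'})$. For rational $\epsilon>0$, the local roof functions of $\ov\Delta+\epsilon\ov{\Delta'}$ are
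\[
m\mapsto\max\{\theta_v(m')\mid m'\in\Delta,\ m-m'\in\epsilon\Delta'\}.
\]
The $\theta_v$ are uniformly continuous and almost all zero. Lemma \ref{lem:fibre}, applied to $\ov N+\epsilon\ov N'$, therefore gives for each $b\in S$ a dense set of $x\in O(0)_b$ with
\[
h_{\ov N}(x)+\epsilon h_{\ov N'}(x)\le h_\Delta(b)+o(1)\qquad(\epsilon\to0),
\]
uniformly in $b\in S$. By the same lemma, $h_{\ov N}(x)\ge h_\Delta(b)$, and $h_{\ov N'}(x)$ is bounded below in terms of $S$. Hence $h_{\ov N}(x)\le\lambda+o(1)$, and $h_{\ov N'}(x)$ is bounded for fixed $\epsilon$. As $N'$ is relatively ample, these points form a bounded dense subset of $\sX$. Thus $\zb(\ov N)\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first formula follows from Lemma \ref{lem:reduce} and Proposition \ref{prop:minimax}. By Lemma \ref{lem:fibre}, the infimum of $h_{\ov N}$ on $\sX_b$ is the minimum of $h_{\ov L_m}(b)+\theta(m)$ over the vertices $m$. This function of $m$ is concave and continuous, so its minimum over the vertices equals its infimum over $\Delta^\circ$. Now take the infimum over $b$ and exchange the two infima.
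\end{proof}

Since $h_\Delta\ge h_{\ov L_m}+\theta(m)$, we have shown that for all data
\begin{equation}\label{eq:sandwich}
\sup_{m\in\Delta}\{\ze(\ov L_m)+\theta(m)\}\le\ess(h_\Delta)=\ze(\ov N)\le\max_{m\in\Delta}\{\zb(\ov L_m)+\theta(m)\}.
\end{equation}

\section{Essential minima without bigness}\label{sec:unbounded}

We now show that the outer terms of \eqref{eq:sandwich} agree in the cases of Theorem \ref{thm:B}.

\subsection{A Liouville inequality}\label{sec:liouville}

Let $X$ be smooth of dimension $d$ and let $\ov L$ be approximable. Choose $\ov L_j\to\ov L$ and small sections $s_j$ of $q_j\ov L_j$. After replacing the $s_j$ by powers, we have $q_j\ov L_j=\sum_ib_{ij}\ov M_i$ in $\aPic(X)$, for finitely many fixed adelic line bundles $\ov M_i$ and integers $b_{ij}=O(q_j)$. Put
\[
Z_j=\operatorname{div}(s_j)/q_j,\qquad \nu(x)=\liminf_j\mult_xZ_j\quad(x\in X(\Kbar)).
\]
The \emph{leading form} of $s_j$ at $x$ is the lowest non-zero homogeneous term of its Taylor expansion. It is a polynomial on $T_xX$ of degree $q_j\mult_xZ_j$, with values in the fibre of $q_jL_j$.

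\begin{definition}
Let $\ov G$ be an adelic line bundle, and let $\beta$ be a section of $G$ without zeros on a dense open set $U$. We say that $1$-forms $\omega_1,\dots,\omega_r$ on $U$ are \emph{controlled by $\beta$} if $X$ is covered by open sets $W$, each carrying sections $\xi_1,\dots,\xi_r$ of $T_X\otimes G$ with $\omega_i(\xi_l)=\delta_{il}\beta$ on $W\cap U$.
\end{definition}

\begin{example}\label{ex:control}
(a) Suppose that $d$ global vector fields form a basis of $T_X$ on $U$. Then the dual basis is controlled by the section $1$ of the trivial bundle.

(b) Let $f:X\to Y$ be surjective and let $\beta$ be a non-zero section of an ample line bundle on $Y$. Suppose that $Y_\beta=\{\beta\ne0\}$ is smooth with a basis of $1$-forms, and that $f$ is smooth over $Y_\beta$. The pullback of this basis to $U=f^{-1}(Y_\beta)$ is controlled by a power of $f^*\beta$. Indeed, if $W$ is affine then so is $W\cap U$. The dual vector fields therefore lift to $W\cap U$, and a power of $f^*\beta$ clears their poles on $W$.
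\end{example}

\begin{proposition}\label{prop:liouville}
Let $\omega_1,\dots,\omega_r$ be controlled by a section $\beta$ of $G$. For every $\eta>0$ there is $C_\eta\ge0$ with the following property. If $x\in U(\Kbar)$ and the leading form of $s_j$ at $x$ is a polynomial in the $\omega_i$, then
\[
h_{\ov L_j}(x)\ge-\eta-\mult_x(Z_j)\,\big(h_{\ov G}(x)+C_\eta\big).
\]
\end{proposition}

\begin{proof}
Fix adelic norms on $T_X$. Below, $\eta_v$, $c_v$, $c_v'$ and $c_v''$ are non-negative, vanish for almost all $v$, and do not depend on $x$ or $j$. Let $\ell$ be the leading form and $k$ its degree. We claim that, with $\sum n_v\eta_v\le\eta$,
\begin{equation}\label{eq:cauchy}
\|\ell(\xi)\|_v\le e^{q_j\eta_v+kc_v}\,\|\xi\|_v^k\,\|s_j\|_{v,\sup}
\end{equation}
for all $x\in X(\bbC_v)$ and $\xi\in T_xX$.

At almost all places the metrics come from a smooth model. There a section of supremum norm $1$ has an integral Taylor expansion in integral coordinates, so \eqref{eq:cauchy} holds with $\eta_v=c_v=0$.

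Let $v$ be one of the remaining places and let $\eta'>0$. Cover the compact space $X_v^{\mathrm{an}}$ by finitely many coordinate neighbourhoods on which each $M_i$ has a generator whose logarithmic norm varies by at most $\eta'$. At a finite place we take affinoid neighbourhoods with \'etale coordinates. By compactness and the inverse function theorem, there is $\rho>0$ such that every tangent vector of norm at most $\rho$ is the derivative at $0$ of an analytic map from the closed unit disc into one of these neighbourhoods. Cauchy's inequality on the disc bounds $\|\ell(\xi)\|_v$ by $\exp(\eta'\sum_i|b_{ij}|)\|s_j\|_{v,\sup}$ for such $\xi$. Since $b_{ij}=O(q_j)$ and $\ell$ is homogeneous, \eqref{eq:cauchy} follows for small $\eta'$.

We may assume that there are finitely many sets $W$. Every $x\in X(\bbC_v)$ lies in one of them for which $\|\xi_i(x)\|_v\le e^{c_v'}$ for all $i$. For almost all $v$ this holds because the cover and the $\xi_i$ extend to the model, and for the others it follows from compactness.

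Now let $x\in U(\Kbar)$, write $\ell=\sum_{|a|=k}\ell_a\omega^a$, and fix $a$ with $\ell_a\ne0$. Whichever $W$ is used,
\[
\ell\Big(\sum_it_i\xi_i(x)\Big)=\beta(x)^k\sum_{|a'|=k}\ell_{a'}t^{a'}.
\]
By \eqref{eq:cauchy} and Cauchy's inequality on the polydisc $|t_i|\le1$,
\[
\|\ell_a\beta(x)^k\|\le e^{q_j\eta_v+kc_v''}\|s_j\|_{v,\sup}
\]
at every place above $v$. The element $\ell_a\beta(x)^k$ is a non-zero vector in the fibre of $q_jL_j+kG$ at $x$, so it computes the height. Summing over all places gives $q_jh_{\ov L_j}(x)+kh_{\ov G}(x)\ge-q_j\eta-k\sum n_vc_v''$.
\end{proof}

\begin{corollary}\label{cor:nuzero}
(a) If $\nu(x)=0$, then $h_{\ov L}(x)\ge0$.

(b) Every adelic $\bbR$-line bundle of degree $0$ on a smooth curve satisfies $\za=\zb$.
\end{corollary}

\begin{proof}
For (a), use Example \ref{ex:control}(b) with $f=\mathrm{id}$ and $x\in U$. In Proposition \ref{prop:liouville}, let $j\to\infty$ along a subsequence with $\mult_xZ_j\to0$, and then let $\eta\to0$. For (b), Corollary \ref{cor:approx} reduces us to showing that an approximable $\ov L$ of degree $0$ has non-negative height. This follows from (a), because $\mult_xZ_j\le\deg L_j\to0$.
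\end{proof}

\begin{lemma}\label{lem:siu}
For every $\delta>0$, the set $\{\nu>\delta\}$ is not dense.
\end{lemma}

\begin{proof}
For $d\le1$ this is clear. Let $d\ge2$, let $A$ be very ample, and let $k\ge1$. Then $d$ general members of $|kA|$ meet transversally in $r=k^dA^d$ points. The blow-up at these points embeds in $X\times\bbP^{d-1}$, which shows that $(k+1)A-\sum E_i$ is ample on it. Here the $E_i$ are the exceptional divisors. Ampleness is open in families, so the same holds for all $r$-tuples of distinct points in a dense open subset of $X^r$.

If $\{\nu>\delta\}$ were dense, we could take such a tuple $x_1,\dots,x_r$ inside it. The strict transform of $Z_j$ has non-negative degree with respect to the ample class, that is,
\[
(k+1)^{d-1}L_j\cdot A^{d-1}\ge\sum_i\mult_{x_i}Z_j.
\]
In the limit, $(k+1)^{d-1}L\cdot A^{d-1}\ge\delta k^dA^d$. This is false for large $k$.
\end{proof}

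\begin{proposition}\label{prop:homog}
If $X$ is smooth and $T_X$ is generically generated by global sections, then $\ze=\zb$ on $X$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:approx} it suffices to show $\ze(\ov L)\ge0$ for approximable $\ov L$. Example \ref{ex:control}(a) and Proposition \ref{prop:liouville} give $h_{\ov L}(x)\ge-\eta-\nu(x)C_\eta$ on $U$. By Lemma \ref{lem:siu}, $\ze(\ov L)\ge-\eta-\delta C_\eta$ for all $\delta,\eta>0$. Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Families of curves}

\begin{proposition}\label{prop:fibration}
Let $f:X\to Y$ be surjective with $\dim Y\ge\dim X-1$, and let $\ov H$ be a polarization of $Y$. For every adelic $\bbR$-line bundle $\ov L$ on $X$ and every $\epsilon>0$,
\[
\ze(\ov L+\epsilon f^*\ov H)\ge\zb(\ov L).
\]
\end{proposition}

\begin{proof}
We may replace $X$ and $Y$ by compatible alterations. This follows from Lemma \ref{lem:basic}(c), since any height on an alteration of $Y$ is $O(h_{\ov H})$ on a dense open set. By de Jong's theorems \cite[Theorem 4.1]{dJ96}, \cite[\S\S2, 5]{dJ97}, every variety has a smooth alteration, and a family of curves can be altered into one with smooth total space and smooth geometrically connected generic fibre. So we assume that $X$ is smooth, and that $f$ is generically finite or has such a generic fibre. By Corollary \ref{cor:approx} it suffices to show $\ze(\ov L+\epsilon f^*\ov H)\ge0$ for approximable $\ov L$. In particular, $L$ is pseudo-effective.

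Suppose that $f$ is generically finite, or that $L$ has positive degree on the generic fibre. Then $L+kf^*H$ is big for large $k$. Hence $L+\epsilon f^*H$ is big, and Lemma \ref{lem:basic}(a) applies.

Otherwise $L$ has degree $0$ on the generic fibre. Choose $U$ and $\omega_i$ as in Example \ref{ex:control}(b), with $\ov G=af^*\ov H$ and with all fibres in $U$ smooth connected curves. Let $x\in U(\Kbar)$, and let $C$ be the fibre over $y=f(x)$. At all but finitely many points of $C$, the multiplicity of $s_j$ equals its order along $C$, which is at most its multiplicity at $x$. At such points the leading form is a polynomial in the $\omega_i$, since these span the conormal bundle of $C$. Proposition \ref{prop:liouville} gives
\[
\zb(\ov L_j|_C)\ge\ze(\ov L_j|_C)\ge-\eta-\mult_x(Z_j)\big(ah_{\ov H}(y)+C_\eta\big).
\]
By Corollary \ref{cor:nuzero}(b) and Lemma \ref{lem:basic}(b) on $C$,
\[
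h_{\ov L}(x)\ge\zb(\ov L|_C)\ge-\eta-\nu(x)\big(ah_{\ov H}(y)+C_\eta\big).
\]
Choose $\delta>0$ with $\delta a\le\epsilon$ and $\delta C_\eta\le\eta$. By Lemma \ref{lem:siu} we obtain $\ze(\ov L+\epsilon f^*\ov H)\ge-2\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Surfaces}

\begin{proposition}\label{prop:surface}
If $\dim X\le2$, then $\ze=\zb$ on $X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(c) we may assume that $X$ is a smooth surface. Let $\ov L$ be approximable, with the notation of Section \ref{sec:liouville}. We must show $\ze(\ov L)\ge0$, and may assume that $L$ is not big. Then $\gamma\cdot L=0$ for some non-zero nef $\bbR$-class $\gamma$.

By a diagonal argument we may assume that $a_C=\lim_j\ord_CZ_j$ exists for every curve $C\subset X_{\Kbar}$. For ample $A$ we have $\sum a_C\,A\cdot C\le A\cdot L$, so the numerical class
\[
P=L-\sum_Ca_CC
\]
is well defined. If $\mathcal C$ is a finite set of curves containing $C_0$, then $L-\sum_{C\in\mathcal C}a_CC$ is a limit of effective divisors not containing $C_0$. Enlarging $\mathcal C$ gives $P\cdot C_0\ge0$. Thus $P$ is nef, and $P^2=0$ because $L$ is not big. Moreover $\gamma\cdot P=0$, and $\gamma\cdot C=0$ whenever $a_C>0$.

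\emph{Case 1: only finitely many $a_C$ are positive.} Let $x$ lie on none of the corresponding curves, and pass to a subsequence with $\mult_xZ_j\to\nu(x)$. Remove these curves from $Z_j$ and take the strict transform on the blow-up at $x$, with exceptional curve $E$. The resulting effective divisors converge numerically to $P-\nu(x)E$, and their coefficients along any fixed curve tend to $0$. So $P-\nu(x)E$ is nef, whence $\nu(x)^2\le P^2=0$. Corollary \ref{cor:nuzero}(a) gives $h_{\ov L}(x)\ge0$.

\emph{Case 2: infinitely many $a_C$ are positive.} By the Hodge index theorem, the intersection form on $\gamma^\perp$ is negative semidefinite, with kernel contained in $\bbR\gamma$. Distinct curves in $\gamma^\perp$ with $C^2<0$ give non-zero vectors with pairwise non-acute angles in the definite quotient, so there are finitely many of them. The other curves in $\gamma^\perp$ are numerically proportional to $\gamma$ and pairwise disjoint. Infinitely many pairwise disjoint irreducible divisors on a normal projective variety lie in the fibres of a morphism onto a smooth curve \cite{BoPS16}. Let $f:X\to\Gamma$ be such a morphism with $f_*\sO_X=\sO_\Gamma$, and let $\ov H$ be a polarization of $\Gamma$. The fibre class and $P$ are proportional to $\gamma$. Hence
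\[
L=af^*H+V+Q,
\]
where $a>0$, the $\bbR$-divisor $V$ is effective and supported in fibres, and $Q\in\Pic^0(X)\otimes\bbR$.

We claim that $h_Q$ agrees up to $O(1)$ with the pullback of a height of degree $0$ on $\Gamma$. By Proposition \ref{prop:fibration}, $h_{\ov L}$ is bounded below on a general fibre $C$, which is irreducible. Hence so is $h_Q$. Let $\alpha:X\to J$ be the Albanese map, normalized so that $0\in\alpha(C)$. Then $h_Q=\varphi\circ\alpha+O(1)$, where $\varphi$ is the canonical height of an element of $\Pic^0(J)\otimes\bbR$. The function $\varphi$ is additive. The abelian subvariety $J_0$ generated by $\alpha(C)$ is a finite sum $\alpha(C)+\dots+\alpha(C)$. So $\varphi$ is bounded below on $J_0$, and therefore vanishes there.

Let $p:J\to J/J_0$ be the projection. By Poincar\'e reducibility there is a homomorphism $u:J/J_0\to J$ with $pu=[n]$ for some $n>0$. Then $n\varphi=\varphi\circ u\circ p$. The map $p\circ\alpha$ contracts $C$, hence contracts all fibres of $f$, and so factors through $f$. This proves the claim.

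It follows that $h_{\ov L}\ge\frac a2h_{\ov H}\circ f-c$ outside $V$, for some constant $c$. By Proposition \ref{prop:fibration},
\[
(1+\epsilon)\ze(\ov L)\ge\ze\big(\ov L+\tfrac{\epsilon a}2f^*\ov H\big)-\epsilon c\ge-\epsilon c
\]
for every $\epsilon>0$.
\end{proof}

\subsection{Application to successive minima}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In cases (ii) and (iii) we have $\ze=\zb$ on $B$, by Propositions \ref{prop:surface} and \ref{prop:homog} and Lemma \ref{lem:basic}(c). So \eqref{eq:sandwich} gives \eqref{eq:main}.

In case (i), let $\kappa(L_{m_1})\ge g-1$, with $\mu$ and $f$ as in the definition of $\kappa$. For a polarization $\ov H$ of $Y$ there are $a,c>0$ with $h_{\ov L_{m_1}}\circ\mu\ge ah_{\ov H}\circ f-c$ on a dense open set. For $m\in\Delta$ and $0<s<1$, put $m(s)=(1-s)m+sm_1$. By Proposition \ref{prop:fibration} and Lemma \ref{lem:basic}(c),
\[
\ze(\ov L_{m(s)})\ge\ze\big((1-s)\mu^*\ov L_m+saf^*\ov H\big)-sc\ge(1-s)\zb(\ov L_m)-sc.
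\]
Let $s\to0$. As $\theta$ is continuous, the outer terms of \eqref{eq:sandwich} agree.
\end{proof}

The Zhang minimum $\zeta_i(\ov N)$ is the infimum of the $\lambda$ for which the closure of $\{h_{\ov N}\le\lambda\}$ has dimension at least $i-1$.

\begin{corollary}\label{cor:zhang}
If $g\le2$, then for $1\le i\le\dim\sX+1$,
\[
\zeta_i(\ov N)=\inf_{(Y,\sigma)}\ \max_{m\in F_\sigma}\{\ze(\ov L_m|_Y)+\theta(m)\},
\]
where $Y\subseteq B_{\Kbar}$ is a subvariety, $\sigma\in\Sigma$, and $\dim Y+\operatorname{codim}\sigma\ge i-1$.
\end{corollary}

\begin{proof}
The number $\zeta_i(\ov N)$ is the infimum of $\ze(\ov N|_Z)$ over the subvarieties $Z$ of dimension at least $i-1$. It suffices to consider components of the closures of the sets $\{h_{\ov N}\le\lambda\}$. These are torus invariant, because the height is invariant under torsion translation. So we may take $Z$ to be the closure of $\bigcup_{b\in Y}O(\sigma)_b$. By Lemma \ref{lem:fibre}, $\ze(\ov N|_Z)=\ess(h_{F_\sigma}|_Y)$. Now apply \eqref{eq:sandwich} and Proposition \ref{prop:surface} to $Y$ and $F_\sigma$.
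\end{proof}

\section{Counterexamples}\label{sec:examples}

In this section we prove Theorem \ref{thm:C}. By Lemma \ref{lem:reduce}, the left hand side of \eqref{eq:main} is $\ess(h_\Delta)$, so we can work on the base. It suffices to give the examples in the lowest dimension claimed. To raise the dimension, multiply $B$ by a projective space and add $\sO(1)$, with the Weil height, to $\ov L$. This changes neither side of \eqref{eq:main}, since the Weil height is non-negative and vanishes on a dense set.

\subsection{Heights in families}

Let $T$ be a locally closed subvariety of an affine space, and let $\sY\to T$ be a projective morphism of quasi-projective varieties. A line bundle on $\sY$ extends to some projective compactification, and so defines a height on $\sY(\Kbar)$. We recall a standard fact. In it, $p\in T(\Kbar)$ denotes the image of the point considered.

\begin{lemma}\label{lem:family}
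Up to $O(h(p)+1)$, this height is independent of the choices, additive, and compatible with morphisms of such families. It is at least $-O(h(p)+1)$ outside the zeros of a section. If $K$ is a function field, everything is defined over the constant field, and the metrics come from constant models, then the errors are $O(h(p))$.
\end{lemma}

\begin{proof}
Compactify $T$ by an effective Cartier divisor $\partial$. Its height on $T$ is $O(h(p)+1)$, and $O(h(p))$ in the constant case. Pass to a common compactification of $\sY$ mapping to that of $T$, and normalize it. As $\sY\to T$ is proper, the boundary is the preimage of $\partial$. So two extensions of a line bundle differ by a divisor between $-a\partial$ and $a\partial$ for some $a$. The poles of a section are bounded in the same way. The claims follow from the usual properties of heights, which hold without error terms for constant models.
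\end{proof}

Both examples are built on a threefold $B$ with a morphism $t:B\to\bbP^1$ whose general fibres are blow-ups of $\bbP^1\times\bbP^1$. We denote the coordinates on the fibres by $x$ and $y$. We write $H_1$, $H_2$ and $F$ for the pullbacks of $\sO(1)$ under $x$, $y$ and $t$, and metrize $F$ so that $h_{\ov F}=h(t)$.

A sequence of curves which lie in distinct fibres of $t$, and whose degrees tend to infinity, has dense union. Otherwise infinitely many of them would be components of fibres of one surface over $\bbP^1$, and these have bounded degree.

\subsection{Characteristic two}

Let the constant field of $K$ contain an element $\tau$ transcendental over $\bbF_2$. The varieties and divisors below are defined over the constant field, and we use the metrics of the constant models. Consider the four points $P_i=(\xi_i,\eta_i)$ given by
\[
P_1=(0,0),\quad P_2=(1,1),\quad P_3=(\infty,\infty),\quad P_4=(t,\tau).
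\]
Let $U\subset(\bbP^1)^3$ be the set of $(t,x,y)$ with $t\notin\{0,1,\infty\}$ and $x\notin\{0,1,\infty,t\}$. Let $d_v\ge0$ be minus the logarithm of the $v$-adic chordal distance on $\bbP^1$. Summing over the places of a field of definition, we have $\sum n_vd_v(x,x')=h(x)+h(x')$ for $x\ne x'$. For $r=1,2$, define on $U(\Kbar)$
\[
\Phi_r(t,x,y)=3h(y)+2rh(x)-\sum_{i=1}^4\sum_vn_v\min\{r\,d_v(x,\xi_i),\,3\,d_v(y,\eta_i)\}.
\]
Square roots halve heights and the functions $d_v$ in characteristic two. Thus
\begin{equation}\label{eq:frob}
\Phi_1(t,x,y)=\Phi_2(\sqrt t,\sqrt x,y),\qquad\Phi_1(t,x,y)\ge-2h(x)-h(t),
\end{equation}
where the inequality is immediate from the definition.

For effective Cartier divisors $V$ and $V'$, let $V\wedge V'$ be the exceptional divisor on the blow-up of $V\cap V'$. Its local height is the minimum of those of $V$ and $V'$. So $\Phi_r$ is the height of
\[
D_r=3H_2+2rH_1-\sum_i\big(r\{x=\xi_i\}\big)\wedge\big(3\{y=\eta_i\}\big).
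\]
Put $E_i=\{x=\xi_i\}\wedge\{y=\eta_i\}$ and $E=H_1-3E_1$. Let $B$ be a blow-up of $(\bbP^1)^3$, with centre outside $U$, on which $D_1$ and $E$ are defined.

For $t\notin\{0,1,\infty\}$, let $S_t$ be the blow-up of $\bbP^1\times\bbP^1$ at the $P_i$. Its fibre over $x=\xi_i$ is $E_i+E_i'$, with $E_i'$ the strict transform. As $r\le3$, the $i$-th term in $D_r$ equals $r(E_i+E_i')\wedge3E_i$. So over $S_t$ we have
\begin{equation}\label{eq:D12}
\begin{aligned}
D_1&=3H_2+2H_1-\sum E_i-\sum E_i'\wedge2E_i,\\
D_2&=3H_2+4H_1-2\sum E_i-\sum E_i\wedge2E_i'.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:iota}
For $t\notin\{0,1,\tau,\infty\}$, define $\iota_t(x,y)=(x,y')$ by
\[
\frac{y'-1}{y'-\tau}=\frac{(x-1)(ty-\tau x)}{\tau(x-t)(y-x)}.
\]
Then $\iota_t$ is an automorphism of $S_t$ which exchanges $E_i$ and $E_i'$. Moreover, $\Phi_2(t,x,y)=\Phi_1(t,x,y')+O(h(t))$ on $U\cap\{t\ne\tau\}$.
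\end{lemma}

\begin{proof}
The right hand side is a M\"obius transformation in $y$ whose coefficients have degree at most $2$ in $x$. Its determinant is $\tau(\tau-t)x(x-1)(x-t)$. As a quartic form, this has simple zeros at the four $\xi_i$. At $x=\xi_i$ the kernel is $y=\eta_i$ and the image is $y'=\eta_i$. So $\iota_t$ is the elementary transformation at the $P_i$, and it contracts the fibre through $P_i$ to $P_i$. It lifts to an automorphism with
\[
\iota_t^*H_1=H_1,\qquad\iota_t^*H_2=2H_1+H_2-\sum E_i,\qquad\iota_t^*E_i=E_i',\qquad\iota_t^*E_i'=E_i.
\]
Since $E_i'\sim H_1-E_i$, formula \eqref{eq:D12} gives $\iota_t^*D_1\sim D_2$. This holds in the family over $\bbA^1\setminus\{0,1,\tau\}$, so Lemma \ref{lem:family} applies.
\end{proof}

Starting from $b_0=(t,x,y)\in U(\Kbar)$, put $y_0=y$ and define $b_n=(t_n,x_n,y_n)$ by
\[
t_n=t^{1/2^n},\qquad x_n=x^{1/2^n},\qquad(x_n,y_n)=\iota_{t_n}(x_n,y_{n-1}),
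\]
for as long as $t_n\ne\tau$. The process stops only if $t=\tau^{2^n}$ for some $n\ge1$, and then $b_{n-1}$ is the last term. In the fibre over $\tau^{2^n}$, the condition $x_n=y_{n-1}$ defines a rational curve $C_n\subset B$. It is parametrized by $z=x_n=y_{n-1}$, with $x_l=z^{2^{n-l}}$.

\begin{lemma}\label{lem:Cn}
We have $D_1\cdot C_n=-1$, $H_1\cdot C_n=2^n$ and $E\cdot C_n=(-1)^n$.
\end{lemma}

\begin{proof}
Here $h(t)=0$. By \eqref{eq:frob} and Lemma \ref{lem:iota},
\[
\Phi_1(b_0)=\Phi_2(\tau,z,z)=(3+4-8)h(z)=-h(z).
\]
So the pullback of $D_1$ to the $z$-line has degree $-1$. In particular the parametrization is birational, and $H_1\cdot C_n=2^n$.

Let $e_l=\ord_{z=0}y_l$, so that $e_{n-1}=1$. The map $\iota_{t_l}$ exchanges $E_1$ and $E_1'$, whose sum is $\{x=0\}$. Hence $0<e_l<2^{n-l}$ implies $e_{l-1}=2^{n-l}-e_l$. By descending induction, $0<e_l<2^{n-l}$ and $2^{n-l}-3e_l=(-1)^{n-l}$ for all $l$. Thus $E\cdot C_n=2^n-3e_0=(-1)^n$.
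\end{proof}

\begin{lemma}\label{lem:lower2}
There is an integer $a\ge0$ with $h_{\ov D_1}+ah(t)+|h_{\ov E}|\ge0$ on $U(\Kbar)$.
\end{lemma}

\begin{proof}
Suppose that the process does not stop. Since $\sum_{n\ge1}h(t_n)=h(t)$, we have $\Phi_1(b_0)=\Phi_1(b_n)+O(h(t))$, uniformly in $n$. By \eqref{eq:frob}, $\liminf\Phi_1(b_n)\ge0$. So $\Phi_1(b_0)\ge-ah(t)$ with $a$ independent of $b_0$.

Now let $t=\tau^{2^n}$, so that $\Phi_1(b_0)=\Phi_2(\tau,x_n,y_{n-1})$. On $S_\tau$ the four points lie on the diagonal, whose strict transform $R$ has class $H_1+H_2-\sum E_i$. By \eqref{eq:D12},
\[
D_2\sim3R+H_1+\sum(E_i-E_i\wedge2E_i').
\]
The last sum is effective and does not meet $U$. Hence $\Phi_1(b_0)\ge0$ if $x_n\ne y_{n-1}$. Otherwise $b_0\in C_n$, and there $h_{\ov D_1}=-h(z)$ and $|h_{\ov E}|=h(z)$ by Lemma \ref{lem:Cn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Let $\Delta$ be the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. Put $\ov L=\ov F$ and
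\[
\ac(m_1,m_2)=(m_1+m_2)(\ov D_1+a\ov F+[\infty])+(m_1-m_2)\ov E.
\]
By Lemma \ref{lem:lower2}, $h_\Delta\ge1$ on $U$. For $m=0$ we have $\kappa(L_m)=1$ and $\ze(\ov L_m)=0$. For $m\ne0$, the degree
\[
L_m\cdot C_n=-(m_1+m_2)+(-1)^n(m_1-m_2)
\]
is negative for all even $n$ or for all odd $n$. Either family of curves has dense union, so $\ze(\ov L_m)=-\infty$ by Lemma \ref{lem:basic}(d).
\end{proof}

\subsection{Characteristic zero}

Let $T$ be the set of $p=(\delta,u_1,\dots,u_{10})\in\bbA^{11}$ with $\delta\ne0$ and the $u_i$ distinct. Let $Y_p$ be the blow-up of $\bbP^1\times\bbP^1$ at the ten distinct points
\[
P_i=(u_i^2,(u_i+\delta)^2).
\]
Its Picard lattice $\Lambda$ has the basis $H_1,H_2,E_1,\dots,E_{10}$. Define an isometry $w$ of $\Lambda$ by
\[
wH_1=5H_1+H_2-\sum E_i,\qquad wH_2=H_1,\qquad wE_i=H_1-E_i.
\]
For $i<j$, put $\alpha_{ij}=H_1-E_i-E_j$, and let $r_{ij}(v)=v+(v\cdot\alpha_{ij})\alpha_{ij}$ be the associated reflection. If $u_i+u_j=0$, then $\alpha_{ij}$ is the class of a curve $R_{ij}\subset Y_p$, the strict transform of $\{x=u_i^2\}$. Define $p'=(\delta',u_1',\dots,u_{10}')$ by
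\[
\delta'=\delta+\tfrac12\sum u_i,\qquad u_i'=u_i-\delta'.
\]
Inside $T\cap\{\delta'\ne0\}$, let $T_0$ be the locus where no sum $u_i+u_j$ with $i<j$ vanishes. Let $T_{ij}$ be the locus where only $u_i+u_j$ vanishes.

\begin{lemma}\label{lem:phi}
Over each of $T_0$ and $T_{ij}$ there is an algebraic family of isomorphisms $\phi:Y_p\to Y_{p'}$. We have $\phi^*=w$ over $T_0$, and $\phi^*=r_{ij}w$ over $T_{ij}$.
\end{lemma}

\begin{proof}
Write $\prod(u-u_i)=A(u^2)-uG(u^2)$. Then $A$ is monic of degree $5$, and $G$ has degree at most $4$, with coefficient $\sum u_i=2(\delta'-\delta)$ in degree $4$. With $A=A(x)$ and $G=G(x)$, define $y\mapsto y'$ by
\[
y=x+2\delta z+\delta^2,\qquad z'=\frac{zA-xG}{A-zG},\qquad y'=x+2\delta'z'+\delta'^2.
\]
Eliminating $z$ and $z'$ gives
\[
y'-\delta'^2=\frac{(2\delta'A-xG)(y-\delta^2)+x\big(2(\delta-\delta')A+xG-4\delta\delta'G\big)}{-G\,(y-\delta^2)+2\delta A+xG}.
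\]
By the choice of $\delta'$, the four coefficients have degree at most $5$ in $x$. The determinant is $4\delta\delta'(A^2-xG^2)=4\delta\delta'\prod(x-u_i^2)$, which has degree $10$.

Over $T_0$ the zeros of the determinant are simple. At $x=u_i^2$ we have $A=u_iG$, so the kernel is $z=u_i$ and the image is $z'=-u_i$. The map is thus the elementary transformation at the $P_i$, and it contracts the fibre through $P_i$ to $(u_i^2,(u_i-\delta')^2)$. After exchanging the coordinates, this is the $i$-th point for $p'$. So $\phi(x,y)=(y',x)$ is an isomorphism $Y_p\to Y_{p'}$ with $\phi^*=w$.

Over $T_{ij}$, cancel the common factor $x-u_i^2$ of $A$ and $G$. The map becomes the elementary transformation at the other eight points, and it is invertible over $x=u_i^2$. For $x=u^2$, the map $z\mapsto z'$ fixes $\pm u$. Since $u_i=-u_j$, it follows that $\phi^*E_i=E_j$ and $\phi^*E_j=E_i$. Further $\phi^*H_1=wH_1-\alpha_{ij}$, and $\phi^*=w$ on the remaining basis vectors. This is $r_{ij}w$.
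\end{proof}

Let $\lambda=(3+\sqrt5)/2$ and $s_0=1+\lambda$. Put
\[
D(s)=sH_1+(5-s)H_2-\sum E_i,\qquad D=D(s_0),\qquad D'=D(5-s_0),\qquad E=E_1-E_2.
\]
Then $wD=\lambda D$ and $wD'=\lambda^{-1}D'$. Moreover, $w$ fixes $2H_1+2H_2-\sum E_i$ and acts by $-1$ on the $E_i-E_j$. These vectors span $\Lambda_\bbR$, and $D\cdot D'=5$. Consequently
\begin{equation}\label{eq:eigen}
\|w^n\|=O(\lambda^n),\quad\lambda^{-n}w^nH_1\to\tfrac{s_0}5D,\quad D\cdot\alpha_{ij}=2-\lambda<0,\quad D'\cdot\alpha_{ij}=\lambda-1>0.
\end{equation}

We now restrict to a line in $T$. Let $c_1=t$ and $c_2=-t$, and let $c_3,\dots,c_{10}$ be the numbers $\pm\frac15,\pm\frac25,\pm\frac35,\pm\frac45$. For $t\notin\{0,c_3,\dots,c_{10}\}$, put $p_0=(-1,1+c_1,\dots,1+c_{10})$ and $p_{n+1}=p_n'$. By induction,
\[
p_n=(k_{n-1}-k_n,\ k_n+c_1,\dots,k_n+c_{10}),
\]
where $k_{-1}=0$, $k_0=1$ and $k_{n+1}=-3k_n-k_{n-1}$. The integers $|k_n|=1,3,8,21,\dots$ increase strictly. So $p_n\in T$, and $h(p_n)+1=O(\ell_n)$, where
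\[
\ell_n=h(t)+n+1.
\]
The equation $2k_n+c_i+c_j=0$ with $i<j$ forces $i\le2<j$ and $t=\pm(2k_n+c_j)$. The rational numbers $|2k_n+c_j|$ with $j\ge3$ are distinct and greater than $1$. Hence, for each $t$, all $p_n$ lie in $T_0$ with at most one exception. The exception lies in some $T_{ij}$ with $i\le2<j$, and for such a pair $E\cdot\alpha_{ij}=\pm1$.

Let $U$ be the total space of the family $Y_{p_0}$ over the allowed values of $t$. Let $B$ be a smooth projective compactification to which $t$ extends. It is a rational threefold. We extend the basis of $\Lambda$ to adelic line bundles on $B$, which defines $\ov v$ for all $v\in\Lambda_\bbR$ by linearity.

\begin{lemma}\label{lem:lower0}
There is an integer $a$ with $h_{\ov D}+|h_{\ov E}|+a(h(t)+1)\ge0$ on $U(\Kbar)$.
\end{lemma}

\begin{proof}
Fix heights on the universal family over $T$ for the basis of $\Lambda$, and extend them linearly. Let $b_0\in Y_{p_0}(\Kbar)$ and $b_{n+1}=\phi(b_n)$. Write $h_n(v)$ for the height of $b_n$ with respect to $v\in\Lambda_\bbR$. By Lemma \ref{lem:family}, it suffices to find $m\in[-1,1]$ with $h_0(D+mE)\ge-O(\ell_0)$. All implied constants are independent of $b_0$, $t$ and the indices.

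There are finitely many strata, so Lemmas \ref{lem:family} and \ref{lem:phi} give
\begin{equation}\label{eq:step}
h_{n+1}(v)=h_n(\phi^*v)+O(\|v\|\ell_n).
\end{equation}
Suppose that $p_k,\dots,p_{n-1}\in T_0$. We iterate \eqref{eq:step} and use $\sum_{l\ge k}\lambda^{k-l}\ell_l=O(\ell_k)$ to obtain
\begin{equation}\label{eq:chain}
h_n(v)=h_k(w^{n-k}v)+O(\|v\|\lambda^{n-k}\ell_k).
\end{equation}
Take $v=H_1$, for which $h_n(v)\ge-O(\ell_n)$. Divide by $\lambda^{n-k}$ and let $n\to\infty$. By \eqref{eq:eigen},
\begin{equation}\label{eq:tail}
h_k(D)\ge-O(\ell_k)\qquad\text{if $p_l\in T_0$ for all $l\ge k$.}
\end{equation}
If there is no exceptional index, we are done with $m=0$.

Suppose that $p_n\in T_{ij}$. We claim that $h_n(D+\mu E)\ge-O(\ell_n)$ for some $\mu\in[-1,1]$.

If $b_n\notin R_{ij}$, then $h_n(\alpha_{ij})\ge-O(\ell_n)$ by Lemma \ref{lem:family}. Combining \eqref{eq:tail} for $k=n+1$ with \eqref{eq:step} gives $h_n(r_{ij}D)\ge-O(\ell_n)$. Since $D=r_{ij}D+(\lambda-2)\alpha_{ij}$, the claim holds with $\mu=0$.

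If $b_n\in R_{ij}$, choose $\mu=\pm(\lambda-2)$ with $(D+\mu E)\cdot\alpha_{ij}=0$. The curves $R_{ij}$ form the trivial family $\bbP^1\times T_{ij}$, on which a class of degree $0$ is a pullback from $T_{ij}$. So $h_n(D+\mu E)=O(\ell_n)$, and the claim holds again.

Finally, $w^n(D+\mu E)=\lambda^n(D+mE)$ with $m=(-\lambda)^{-n}\mu$. Formula \eqref{eq:chain} for $k=0$, divided by $\lambda^n$, gives $h_0(D+mE)\ge-O(\ell_0)$.
\end{proof}

\begin{lemma}\label{lem:negative}
For $s\ge s_0$ and $m\in\bbR$, the curves in fibres of $t$ on which $D(s)+mE$ has negative degree have dense union.
\end{lemma}

\begin{proof}
For $n\ge0$ and $i\in\{1,2\}$, define $t$ by $2k_n+c_i+c_3=0$. The preimage $C_{n,i}\subset Y_{p_0}$ of $R_{i3}\subset Y_{p_n}$ has class $w^n\alpha_{i3}$. These curves lie in distinct fibres. Their degrees tend to infinity, because $D'\cdot C_{n,i}=\lambda^n(\lambda-1)$. Write $D(s)=(1+e)D-eD'$ with $e=(s-s_0)/\sqrt5\ge0$. By \eqref{eq:eigen},
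\[
(D(s)+mE)\cdot C_{n,i}=-(1+e)\lambda^{-n}(\lambda-2)-e\lambda^n(\lambda-1)+(-1)^{n+i+1}m.
\]
For each $n$, this is negative for at least one $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
On the threefold $B$, take
\[
\ov L=\ov D+a(\ov F+[\infty]),\qquad\ac(m)=m\ov E,\qquad\Delta=[-1,1].
\]
Then $h_\Delta\ge0$ on $U$ by Lemma \ref{lem:lower0}. By Lemmas \ref{lem:negative} and \ref{lem:basic}(d), $\ze(\ov L_m)=-\infty$ for all $m$.

To obtain integral coefficients, let $J$ be an elliptic curve over $K$. Let $\ov\Theta$ be the line bundle of the origin with its canonical metric, and let $\langle\ ,\ \rangle$ be the bilinear form with $\langle z,z\rangle=h_{\ov\Theta}(z)$. On $J^2$, with projections $\mathrm{pr}_1$ and $\mathrm{pr}_2$, put
\[
\ov Q(s)=(s-3)\,\mathrm{pr}_1^*\ov\Theta+(s-4)\,\mathrm{pr}_2^*\ov\Theta+(\mathrm{pr}_1+\mathrm{pr}_2)^*\ov\Theta.
\]
Its height is $(s-2)\langle z_1,z_1\rangle+2\langle z_1,z_2\rangle+(s-3)\langle z_2,z_2\rangle$. The matrix of this binary form has determinant $s^2-5s+5$. For $s=s_0$ it is positive semidefinite, so the height is non-negative. For $3\le s<s_0$ it is negative on some integer vector. Then $Q(s)$ has negative degree on the corresponding elliptic curve in $J^2$ and on all its translates.

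On the fivefold $B\times J^2$, take $\Delta=[3,4]\times[-1,1]$ and
\[
\ov L_{(s,m)}=\ov{D(s)}+m\ov E+a(\ov F+[\infty])+\ov Q(s).
\]
This is affine in $(s,m)$, with adelic line bundles as coefficients, so it defines $\ov L$ and $\ac$. Restricting to $s=s_0$ shows that $h_\Delta\ge0$ on $U\times J^2$. For every $(s,m)\in\Delta$, the curves of negative degree have dense union: use the first factor if $s\ge s_0$, and the second if $s<s_0$. Hence the right hand side of \eqref{eq:main} is $-\infty$.
\end{proof}

\end{document}
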